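# Estimating the cure rate beyond the end of follow-up: consistency, exact minimax risk, and a phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing nonparametric estimators of the cure rate are inconsistent when follow-up ends before all susceptible subjects have failed. We construct one estimator that is consistent, at fixed follow-up, for every uniformly analytic survival function, and we show that analyticity alone is not enough. For a heavy-tailed class containing signed mixtures of Pareto tails, we find the minimax risk at fixed follow-up, including its constant. Covariates cost only a constant factor. We also find the minimax rate, up to logarithms, for every length of follow-up. If the unobserved tail has mass of order $n^{-b}$, root-$n$ estimation becomes possible at $b=0.2077\ldots$, whereas the Kaplan–Meier plateau needs $b\ge 1/2$.

## 1. Introduction

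Let $Y\in(0,\infty]$ be an event time with continuous survival function $S$. The cure rate is $q=P(Y=\infty)$. We observe $n$ independent copies of $(\min(Y,C),1\{Y\le C\})$, possibly with covariates. The censoring time $C$ is independent of $Y$ and is at most $\tau$, the known end of the study. Follow-up is *insufficient* if $S(\tau)>q$.

**Previous results.** Maller and Zhou [1] showed that the plateau of the Kaplan–Meier estimator is consistent for $q$ exactly when follow-up is sufficient. Escobar-Bach and Van Keilegom corrected the plateau by extreme value extrapolation for heavy tails [2], and extended the method to covariates and to the whole survival curve [3]. Escobar-Bach, Maller, Van Keilegom and Zhao [4] treated the Gumbel domain. Beirlant, Bladt and Van Keilegom [5] used all the top order statistics. See [6] for a survey.

For fixed $\tau$, these estimators converge to limits that in general differ from $q$. Under a domain-of-attraction condition this is unavoidable, because every $q<S(\tau)$ is compatible with the data and with an exactly Pareto tail beyond $\tau$. Parametric or regression structure can restore identifiability [7]. Without such structure, we know of no consistent estimator at fixed insufficient follow-up, and of no minimax theory for the problem.

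**What is new.**

1. Theorem 1 gives one estimator that is consistent at fixed $\tau$ for all uniformly analytic laws, light-tailed or heavy-tailed. It also shows that no estimator is consistent for all analytic laws.
2. Theorem 2 gives the exact asymptotic minimax risk for heavy tails at fixed $\tau$, with covariates, and confidence intervals for the true cure rate.
3. Theorem 3 gives the minimax rate for every length of follow-up and locates the root-$n$ threshold. Above the threshold it gives a central limit theorem centred at the true cure rate.
4. Theorem 4 treats an unknown tail index, the whole survival curve, and covariate-dependent censoring.

**Sources of the methods.** Recovering an analytic function by an exponentially weighted contour integral is Carleman's idea; see [8]. Stable extrapolation to a fixed finite point is studied in [9, 10, 11]. In particular, Brown and Grabovsky [11] found the error exponent $\frac2\pi\arcsin(1/u)$ for completely monotone functions, and the same function appears in (12) below. Our target is the value at infinity, where that exponent vanishes, and our noise level varies along the observation window. Matching a linear estimator with a two-point lower bound follows Donoho and Liu [12]. Related extrapolation problems arise in estimating unseen species [13, 14].

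## 2. Results

Write $\mathbb H=\{\operatorname{Re}z>0\}$ and $\tau^-=\tau(1-1/\log n)$. Our condition on the censoring is that, for some $g>0$ and $\nu\ge0$,
$$C\le\tau,\qquad P(C\ge t)\ge g\,(1-t/\tau)^\nu\quad(0\le t<\tau).\tag{C}$$
The case $\nu=0$ is the atom at $\tau$ assumed in [2, 3]. The case $\nu=1$ covers uniform censoring.

### 2.1 The extrapolation operator

For $0<a\le A$ put
$$\Phi(z)=2A\arctan\frac1z+\frac{az}2,\qquad z_0=\sqrt{4A/a-1}.$$
Let $\Gamma=\{e^{i\varphi}:|\varphi|<\pi/2\}$, oriented upwards. For a bounded measurable $f$ on $(0,1]$ define
$$I(f)=\frac1i\int_\Gamma f\Big(\frac{z+z^{-1}}2\Big)\,e^{\Phi(z)}\frac{z_0\,dz}{(z+z_0)^2},\qquad \mathcal T_{a,A}f=\frac{I(f)}{I(1)}.$$
On $\Gamma$ the argument of $f$ is $\cos\varphi$. So $\mathcal T_{a,A}f$ is an explicit real, signed average of $f$ over $(0,1]$. It will approximate $f(\infty)$.

Its accuracy is governed by the following quantity, defined for all $a>0$ and $A\ge0$:
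$$E(a,A)=\min_{0<\theta\le\pi/2}\Big\{A\theta+\frac a2\cot\frac\theta2\Big\}=\min_{z\ge1}\Phi(z).$$
This function is increasing in both arguments, homogeneous of degree one, and $\frac\pi2$-Lipschitz in $A$. For $a\le A$ the minimum is at $z=z_0$, and
$$E(a,A)=A(\theta+\sin\theta),\qquad\text{where } a=2A(1-\cos\theta).\tag{1}$$
In particular, $E=2\sqrt{aA}+O(A^{-1/2})$ when $a$ is bounded and $A\to\infty$.

### 2.2 Consistency

Call $S$ *uniformly analytic* if there are $t_0<\tau$ and $K<\infty$ such that $|S^{(j)}(t)|\le K^jj!$ for all $j\ge1$ and $t\ge t_0$.

By Cauchy's estimates, it suffices that $S$ be bounded and holomorphic on a half-strip around the real axis that begins before $\tau$. This holds for Weibull, Gompertz, gamma, log-normal, log-logistic, Burr and Fréchet susceptible lifetimes. It holds for all the laws simulated in [3], once $\tau$ exceeds their left endpoint. It also holds for every frailty mixture $\int e^{-\lambda t^p}\,\mathsf m(d\lambda)$.

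**Theorem 1.** *Fix $\tau$.*

*(a) Let $S$ be uniformly analytic. Let $\tilde S_n$ be any estimator with $\sup_{t\le\tau^-}|\tilde S_n-S|=O_P(n^{-\beta})$ for some $\beta>0$. Put*
$$t_n(u)=\tau^-+\frac{\operatorname{arsinh}u-\operatorname{arsinh}1}{\sqrt{\log\log n}}.$$
*Then $\mathcal T_{1,\sqrt{\log n}}(\tilde S_n\circ t_n)\to q$ in probability.*

*(b) For any censoring law on $[0,\tau]$, no estimator of $q$ is consistent for all $S$ that extend to entire functions.*

The estimator in (a) does not use $t_0$, $K$ or $\beta$. If (C) holds and $S(\tau)>0$, then $\tilde S_n$ may be the Kaplan–Meier estimator (Lemma 2). With covariates it may be the Beran estimator with a polynomial bandwidth, under the conditions of [3, Theorem 3.2].

### 2.3 Minimax theory for heavy tails

Fix $t_0,\alpha,M>0$ and $q_0\in(0,\frac12)$. Let $\mathcal S$ be the class of continuous survival functions with $q\ge q_0$ for which $w\mapsto S(t_0e^w)-q$ extends holomorphically to $\mathbb H$ and satisfies
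$$|S(t_0e^w)-q|\le Me^{-\alpha\operatorname{Re}w}.$$
This class is convex and infinite-dimensional. The condition holds whenever
$$S(t)=q+\int_{[\alpha,\infty)}(t/t_0)^{-\lambda}\,\mathsf m(d\lambda)\qquad(t\ge t_0)$$
for a signed measure $\mathsf m$ of total variation at most $M$. It therefore covers absolutely convergent tail expansions $\sum_j c_jt^{-\alpha_j}$ with unknown exponents. The Fréchet, Burr, log-logistic, and heavy-tailed generalized Pareto and extreme value laws have such expansions for suitable $t_0$.

The model $\mathcal P$ is as follows.

- The covariate $X\in\mathbb R^d$ has a fixed law with $P(\|X-x_0\|\le h)\asymp h^d$ for $0<h\le1$. The case $d=0$ means no covariates.
- $S(\cdot|x)\in\mathcal S$ for all $x$.
- $|q(x)-q(x')|\le H\|x-x'\|^s$, where $H>0$ and $0<s\le1$.
- $C$ is independent of $(X,Y)$ and satisfies (C), with $\tau>t_0$.

No smoothness in $x$ is required of the susceptible lifetime law. Put
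$$r_n^*=\inf_{\hat q}\sup_{\mathcal P}\mathbb E|\hat q-q(x_0)|,\qquad a_\tau=\alpha\log(\tau/t_0).$$

Our estimator is built from the Kaplan–Meier estimator $\hat S$ of the subjects with $\|X_i-x_0\|\le h$. It is
$$\hat q=\mathcal T_{a,A}(\hat S\circ t),\qquad t(u)=t_0(\tau^-/t_0)^u,\tag{2}$$
truncated to $[0,1]$. The values of $a,A,h$ are given in Section 5.

**Theorem 2 (fixed follow-up).** *Fix $\tau$ and put $k_n=\sqrt{a_\tau\log n/\pi}$. Then*
$$r_n^*\sim\rho_n:=4\sqrt\pi\,M\,(\tau/t_0)^{2\alpha d/(\pi s)}\,\sqrt{k_n}\;e^{-2k_n},$$
*and (2) attains this risk.*

*For every $\varepsilon>0$, the interval $\hat q\pm(1+\varepsilon)\rho_n$ covers $q(x_0)$ with probability tending to one, uniformly over $\mathcal P$. Any interval with uniform coverage $1-p$ has, under some law in $\mathcal P$, length at least $(2-o(1))\rho_n$ with probability at least $1-2p-o(1)$.*

This rate is faster than every power of $1/\log n$ and slower than every power of $1/n$. The dimension $d$ affects only the constant.

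Now let $\tau$ depend on $n$. For $a>0$ define $L_n(a)$ as the unique solution $L$ of
$$L=\min\{\ell/2,\;E(a,\ell/\pi)\},\qquad \ell=\log n-Ld/s .$$
It is unique because the right side is nonincreasing in $L$. Note that $\frac{2s}{2s+d}\log n\le\ell\le\log n$.

Let $\theta_*$ solve $\theta+\sin\theta=\pi/2$, and put
$$b_*=\tfrac2\pi(1-\cos\theta_*)=0.2077\ldots$$

**Theorem 3 (all follow-up lengths).**

*(a) For each $\tau_1>t_0$, uniformly in $\tau\ge\tau_1$,*
$$\log r_n^*=-L_n(a_\tau)+O(\log\log n),$$
*and (2) attains this rate.*

*(b) Let $d=0$ and $(\tau/t_0)^{-\alpha}=n^{-b}$ with $b>0$. Up to powers of $\log n$, $r_n^*$ equals $n^{-\kappa(b)}$. Here $\kappa(b)=\frac12$ for $b\ge b_*$, and for $b\le b_*$ the graph of $\kappa$ is the cycloidal arc*
$$b=\frac2\pi(1-\cos\theta),\qquad \kappa=\frac{\theta+\sin\theta}\pi,\qquad 0<\theta\le\theta_* .$$

*(c) In (b), suppose $b>b_*$ and $\nu=0$. Then $r_n^*\asymp n^{-1/2}$. For each $S\in\mathcal S$ with $q<1$,*
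$$\frac{\sqrt n(\hat q-q)}{v_n}\Rightarrow N(0,1),\qquad v_n^2=q^2\int_0^{\tau^-}\frac{-dS(t)}{S(t)^2P(C\ge t)} .$$

The plateau has worst-case bias of order $n^{-b}$. At $b=0.05$, for example, the optimal error is about $n^{-0.25}$. In (c), $v_n^2$ is the asymptotic variance of the plateau itself, so the bias is removed at no first-order cost.

The lower bounds hold for every censoring law on $[0,\tau]$, even a known one. They use only laws with $S(t)-q\sim\eta(t/t_0)^{-\alpha}$ for a fixed $\eta$. Knowing the extreme value index therefore does not help.

**Theorem 4.** *Parts (a) and (b) hold uniformly in $\tau\ge\tau_1>t_0$.*

*(a) There is an estimator, depending only on $t_0,\tau,d,s$, whose error is at most $\exp\{-L_n(a_\tau)+2(\log\log n)^2\}$ with probability tending to one, uniformly over $\mathcal P$. This holds for every $\alpha,M,H,q_0,g,\nu$.*

*(b) For $d=0$, the minimax risk for the loss $\sup_{0\le t\le\infty}|\check S(t)-S(t)|$ is also $\exp\{-L_n(a_\tau)+O(\log\log n)\}$.*

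*(c) Fix $\tau$ and allow the censoring to depend on $X$. Suppose $S(\cdot|x_0)\in\mathcal S$ can be estimated uniformly on $[t_0,\tau]$ with error $O_P(n^{-\beta})$. Then $q(x_0)$ can be estimated with error $O_P(\sqrt{k_n}\,e^{-2\sqrt{2\beta}\,k_n})$.*

Below, implied constants depend only on the fixed model parameters and $\tau_1$.

## 3. Properties of the operator

**Lemma 1.** *Let $0<a\le A$, $k=az_0/2=\sqrt{aA-a^2/4}$ and $E=E(a,A)$. All $o(1)$ terms are uniform as $aA\to\infty$.*

*(a) $|I(f)|\le e^{\pi A/2}\int_{-\pi/2}^{\pi/2}|f(\cos\varphi)|\,e^{(a/2)\cos\varphi}\,d\varphi$.*

*(b) If $R$ is holomorphic on $\mathbb H$ and $|R(u)|\le Me^{-a\operatorname{Re}u}$, then $|I(R)|\le\pi M$.*

*(c) $I(1)=(1+o(1))\,\frac14\sqrt{\pi(1+z_0^{-2})/k}\;e^{E}$.*

*(d) If $f$ is bounded and holomorphic on $\mathbb H$, then*
$$|\mathcal T_{a,A}f|\le(1+o(1))\sup_{\operatorname{Re}u\ge z_0/2}|f|+o(1)\sup_{\mathbb H}|f|.$$

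*Proof.* Since $2\arctan(1/z)=\int_{-1}^1(z-iy)^{-1}dy$, we have
$$\operatorname{Re}\Phi(z)=A\vartheta(z)+\tfrac a2\operatorname{Re}z,\tag{3}$$
where $\vartheta(z)\in(0,\pi)$ is the angle subtended at $z$ by the segment $[-i,i]$. This angle equals $\pi/2$ on $\Gamma$. It tends to $0$ as $z\to iy$ with $|y|>1$. On each vertical line it is largest on the real axis. As $z_0/|z+z_0|^2\le1$, part (a) follows.

(b) The map $u(z)=(z+z^{-1})/2$ satisfies $\operatorname{Re}u(z)\ge\frac12\operatorname{Re}z$ on $\mathbb H$. So the integrand of $I(R)$ is holomorphic on $\mathbb H$, with modulus at most $Me^{A\vartheta(z)}z_0/|z+z_0|^2$. Apply Cauchy's theorem on $\{|z|>1,\ \operatorname{Re}z>\varepsilon\}$ and let $\varepsilon\downarrow0$. Dominated convergence gives
$$|I(R)|\le M\int_{|y|>1}\frac{z_0\,dy}{y^2+z_0^2}\le\pi M .$$

(c), (d) For bounded holomorphic $f$, the same argument on $\{|z|>1,\ \varepsilon<\operatorname{Re}z<z_0\}$ gives
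$$\Big|I(f)-\int_{\mathbb R}f\big(u(z_0+iz_0y)\big)\frac{e^{\Phi(z_0+iz_0y)}}{(2+iy)^2}\,dy\Big|\le\pi\sup_{\mathbb H}|f|.\tag{4}$$
Write $\Phi(z_0\zeta)=k\chi(\zeta)$ and $r=z_0^{-2}\le\frac13$. Then $\chi'(\zeta)=1-(1+r)/(\zeta^2+r)$. Hence, uniformly in $r$,
$$\chi(1+iy)=\chi(1)-\frac{y^2}{1+r}+O(|y|^3)\quad(y\to0),\qquad \frac d{dy}\operatorname{Re}\chi(1+iy)=-\frac{2(1+r)y}{|(1+iy)^2+r|^2}.$$
The second formula gives $\operatorname{Re}\chi(1+iy)\le\chi(1)-c\min(y^2,1)$ for an absolute $c>0$.

Rescale $y$ by $k^{-1/2}$ on $|y|\le1$ and use dominated convergence. For $f=1$, both the integral in (4) and the integral of the modulus of its integrand equal
$$(1+o(1))\tfrac14\sqrt{\pi(1+r)/k}\,e^{E}.$$
This tends to infinity because $E\ge k$. Now (4) gives (c) and (d). ∎

We record the consequence
$$0<\delta:=\frac{\pi}{I(1)}\le(4+o(1))\sqrt\pi\,(aA)^{1/4}e^{-E(a,A)}.\tag{5}$$

## 4. Proof of Theorem 1

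**(a)** Taylor series extend $S$ holomorphically to $\{\operatorname{Re}t>t_0,\ |\operatorname{Im}t|<1/(2K)\}$, with $|S|\le2$. Apply Vitali's theorem to the translates of $S$. It shows that $S(t)\to q$ as $\operatorname{Re}t\to\infty$, uniformly in $|\operatorname{Im}t|\le1/(4K)$.

The function $\operatorname{arsinh}$ maps $\mathbb H$ onto $\{\operatorname{Re}w>0,\ |\operatorname{Im}w|<\pi/2\}$, and $\operatorname{Re}\operatorname{arsinh}u\ge\log|u|$. So for large $n$, $t_n$ maps $\mathbb H$ into the narrower half-strip. Since $z_0\asymp(\log n)^{1/4}$, we also have $\operatorname{Re}t_n(u)\to\infty$ uniformly on $\operatorname{Re}u\ge z_0/2$. Lemma 1(d) gives $\mathcal T(S\circ t_n-q)\to0$.

By Lemma 1(a) and (c),
$$\mathcal T\big((\tilde S_n-S)\circ t_n\big)=O_P\big(e^{(\pi/2)\sqrt{\log n}}\,n^{-\beta}\big)\to0.$$
Since $\mathcal T1=1$, the claim follows.

**(b)** We use Arakelyan's theorem [15, Ch. IV]. Let $K\subset\mathbb C$ be closed, and suppose its complement in the Riemann sphere is connected and locally connected at $\infty$. Then every function continuous on $K$ and holomorphic in its interior is a uniform limit on $K$ of entire functions. The theorem applies to $K_j=\{|z|\le\tau+j\}\cup[0,\infty)$.

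Suppose $\hat q_n$ is consistent for all entire $S$. Put $f_0(t)=e^{-t}/8$ and $n_0=1$. We construct increasing integers $n_j$ and entire functions $P_j$, real on $\mathbb R$, with $|P_j|\le2^{-j}/n_{j-1}$ on $K_j$. Then $f_j=f_0(1+P_1+\dots+P_j)$ is a subdensity of mass at most $\frac14$.

Given $f_{j-1}$, choose $m$ so large that $p_j(z)=4z^m/m!$ satisfies $|p_j|\le2^{-j-1}/n_{j-1}$ on $|z|\le\tau+j$. The entire subdensity $f_j^*=f_{j-1}+f_0p_j$ has cure rate in $[\frac14,\frac12]$. Choose $n_j>n_{j-1}$ with
$$P_{f_j^*}(\hat q_{n_j}<0.6)>0.9.$$
Extend $p_j$ from the disc to $K_j$ by the constant $p_j(\tau+j)$. Let $P_j$ be an entire function within $2^{-j-1}/n_j$ of this extension, symmetrized to be real on $\mathbb R$.

The limit $f=\lim f_j$ is entire and has cure rate at least $\frac34$. On $[0,\tau]$ we have $|f-f_j^*|\le f_0/n_j$. So samples of size $n_j$ from $f$ and from $f_j^*$ are within $\frac18$ in total variation. Hence $P_f(\hat q_{n_j}<0.6)>\frac34$ for all $j$, a contradiction. ∎

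## 5. Upper bounds

**Lemma 2.** *Let $\hat S$ be the Kaplan–Meier estimator from $m$ observations. Suppose $S$ is continuous, $S(\tau^-)\ge q_0>0$ and $P(C\ge\tau^-)\ge g'$. Let $\Omega$ be the event that someone is at risk at $\tau^-$. Put $e=(\hat S-S)1_\Omega$ and $\sigma_m^2=2/(q_0^4g'm)$. Then $P(\Omega^c)\le \exp(-mq_0g')$, and for $t\le\tau^-$,*
$$\Big\|\sup_{[0,\tau^-]}|e|\Big\|_2\le2\sigma_m,\qquad \|e(t)-e(\tau^-)\|_2\le2\sigma_m\sqrt{S(t)-S(\tau^-)} .$$

*Proof.* Let $Z$ be the at-risk process, $N$ the count of observed events, and $\Lambda=-\log S$. The Duhamel identity [16, Theorem 3.2.3] states that on $\Omega$ we have $\hat S-S=-SV$ on $[0,\tau^-]$, where
$$V(t)=\int_0^t\frac{\hat S(y-)}{S(y)}\,\frac{1\{Z(y)>0\}}{Z(y)}\,(dN-Z\,d\Lambda)(y).$$
The process $V$ is a martingale with $d\langle V\rangle=(\hat S_-/S)^2\,1\{Z>0\}Z^{-1}d\Lambda$.

The variable $Z(y)$ is binomial with success probability at least $q_0g'$. This gives the bound on $P(\Omega^c)$, and also $\mathbb E[1\{Z>0\}/Z]\le2/(mq_0g')$. Hence
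$$\mathbb E\big(V(t')-V(t)\big)^2\le\sigma_m^2\,(S(t)-S(t'))\qquad(t\le t'\le\tau^-).$$
Doob's inequality gives the first estimate. The second follows from the identity
$$e(t)-e(\tau^-)=S(\tau^-)\big(V(\tau^-)-V(t)\big)-\big(S(t)-S(\tau^-)\big)V(t)\quad\text{on }\Omega.\qquad∎$$

### A general risk bound

Put
$$a^-=\alpha\log(\tau^-/t_0)=a_\tau\big(1-O(1/\log n)\big),\qquad \ell=\log(nh^d),\qquad \sigma=(\log n)^{\nu/2}e^{-\ell/2}.$$
Suppose $a\le\min(a^-,A)$, $aA\to\infty$ and $\ell\asymp\log n$.

Condition on the set of subjects with $\|X_i-x_0\|\le h$. They form an independently censored sample from
$$\bar S=\mathbb E\big[S(\cdot|X)\,\big|\,\|X-x_0\|\le h\big].$$
Averaging the holomorphic extensions shows that $\bar S\in\mathcal S$. Its cure rate $\bar q$ is within $Hh^s$ of $q(x_0)$.

Put $R=\bar S\circ t-\bar q$ and $\xi=(\hat S-\bar S)\circ t$. Then $|R(u)|\le Me^{-a\operatorname{Re}u}$ on $\mathbb H$. Before truncation,
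$$\hat q-q(x_0)=\big(\bar q-q(x_0)\big)+\mathcal TR+\xi(1)+\mathcal T\big(\xi-\xi(1)\big).\tag{6}$$

Outside an event of probability $O(\sigma)$, the subsample has size at least $cnh^d$ and $\Omega$ occurs. On this good event, Lemma 2 with $g'=g(\log n)^{-\nu}$ shows that $\xi(1)$ has $L^2$ norm $O(\sigma)$. It also shows that $\xi(u)-\xi(1)$ has $L^2$ norm $O(\sigma e^{-au/2})$.

The factor $e^{-au/2}$ cancels the weight in Lemma 1(a). So on the good event the last term of (6) has mean absolute value $O(\delta\sigma e^{\pi A/2})$. Lemma 1(b) gives $|\mathcal TR|\le M\delta$. Therefore
$$\mathbb E|\hat q-q(x_0)|\le Hh^s+M\delta+O\big(\sigma+\delta\sigma e^{\pi A/2}\big).\tag{7}$$
The first two terms bound the deterministic part of (6).

### Upper bound in Theorem 2

Suppose $a=a_\tau+O(1/\log n)$ and $\pi A=\log n-2k_nd/s+O(\log\log n)$. Expanding the square root gives
$$2\sqrt{aA}=2k_n-\frac{2a_\tau d}{\pi s}+o(1),\qquad\text{so}\qquad 4M\sqrt\pi\,(aA)^{1/4}e^{-2\sqrt{aA}}\sim\rho_n.\tag{8}$$

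Take
$$h^s=e^{-2k_n},\qquad a=a^-,\qquad \pi A=\ell-(\nu+1)\log\log n.$$
By (1), (5) and (8), $M\delta\le(1+o(1))\rho_n$. Since $\sigma e^{\pi A/2}\to0$, all other terms of (7) are $o(\rho_n)$. This proves the risk bound. Markov's inequality for the random part of (6) gives the coverage statement.

### Upper bounds in Theorem 3

Let $L=L_n(a_\tau)$ and take
$$h^s=e^{-L},\qquad A=\ell/\pi,\qquad a=\min(a^-,A).$$
If $a=A$, then (1) gives $E(a,A)=A(\pi/3+\sqrt3/2)>\ell/2\ge L$. Otherwise monotonicity and homogeneity give
$$E(a,A)\ge(a^-/a_\tau)E(a_\tau,A)\ge L-O(1).$$
In both cases (5) and (7) yield
$$\mathbb E|\hat q-q(x_0)|\le(\log n)^{O(1)}e^{-L}.\tag{9}$$

In the setting of (c), $E(a,A)\ge(\frac12+c)\log n$ for some $c>0$. So (7) is $O(n^{-1/2})$, and (6) gives
$$\hat q-q=-S(\tau^-)V(\tau^-)+o_P(n^{-1/2}).$$
Uniformly on $[0,\tau^-]$, both $\hat S-S$ and $Z(t)/n-S(t)P(C\ge t)$ tend to zero in probability. This follows from Lemma 2 and the Dvoretzky–Kiefer–Wolfowitz inequality. Moreover $S(t)P(C\ge t)\ge q_0g$. Hence
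$$n\langle V\rangle(\tau^-)=v_n^2/q^2+o_P(1),$$
and $v_n$ is bounded away from $0$ and $\infty$. The integrand of $\sqrt nV$ is uniformly $O_P(n^{-1/2})$, which gives the Lindeberg condition. Since $S(\tau^-)\to q$, the martingale central limit theorem gives the normal limit in (c).

## 6. A least favourable perturbation

We need an admissible tail that has almost no density in the observation window but substantial mass beyond it.

**Lemma 3.** *Fix $a_0>0$. For all large $A$ and all $a\in[a_0,A]$ there is a function $D$, holomorphic on a neighbourhood of $\overline{\mathbb H}$ and real on $[0,\infty)$, with the following properties.*

*(i) $|D(u)|\le e^{-a\operatorname{Re}u}$ on $\mathbb H$.*

*(ii) $e^{au}|D'(u)|\le A^{15}\exp(-A^{1/8})$ for $u\ge0$, and $e^{au}D'(u)\to0$ as $u\to\infty$.*

*(iii) $|D'(u)|\le A^{15}e^{-\pi A/2-au/2}$ for $0\le u\le1$.*

*(iv) $D(1)\ge\frac13e^{-E(a,A)}$. If $a$ is fixed and $A\to\infty$, then $D(1)\ge(4+o(1))\sqrt\pi\,(aA)^{1/4}e^{-2\sqrt{aA}}$.*

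*Proof.* **Step 1: a potential.** Define a positive measure $\mu$ on $(0,1)$ and its Green potential $U$ by
$$\mu(dv)=\frac{A/v-av/2}{\pi\sqrt{1-v^2}}\,dv,\qquad \gamma(u,v)=\log\Big|\frac{u+v}{u-v}\Big|,\qquad U(u)=\int\gamma(u,v)\,\mu(dv).$$
The measure $\mu$ has infinite mass, and
$$2\int v\,\mu(dv)=A-a/4.\tag{10}$$
For $u>1$ we have $\frac2\pi\int_0^1\frac{dv}{(u^2-v^2)\sqrt{1-v^2}}=\frac1{u\sqrt{u^2-1}}$. Therefore
$$U'(u)=-\frac{A-au^2/2}{u\sqrt{u^2-1}}-\frac a2 .\tag{11}$$
Integrating from infinity gives, for $u>1$,
$$U(u)=A\arcsin\frac1u-\frac a2\big(u-\sqrt{u^2-1}\big)=\Phi\big(u+\sqrt{u^2-1}\big)-au.\tag{12}$$
By analytic continuation, $U$ is the real part of the last expression on $\mathbb H\setminus(0,1]$. Let $u$ approach $(0,1]$ vertically. Then $u+\sqrt{u^2-1}$ approaches $\Gamma$, so monotone convergence and (3) give
$$U(u)=\frac{\pi A}2-\frac{au}2\qquad(0<u\le1).\tag{13}$$
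Thus $U$ is decreasing on $(0,\infty)$. Since $a\le A$, it satisfies $U(u)\ge A/(2\max(u,1))$.

**Step 2: a Blaschke product.** Choose $1=v_0>v_1>\cdots$ so that each cell $J_j=(v_j,v_{j-1}]$ has $\mu$-mass one. By (10), $A_1:=2\sum_{j\ge1}v_j$ lies in $[A-a/4-2,\ A-a/4]$. Put
$$B(u)=\prod_{j\ge1}\frac{u-v_j}{u+v_j},$$
and let $B_j$ be the same product without its $j$th factor. The function $B$ is holomorphic on $\overline{\mathbb H}\setminus\{0\}$ and bounded by one there. It has modulus one on the punctured imaginary axis. We claim that
$$B(u)\ge e^{-U(u)}\quad(u\ge1),\qquad |B_j(u)|\le(cA)^8e^{-U(u)}\quad(u>0,\ j\ge1).\tag{14}$$

The function $\gamma(u,\cdot)$ is nonnegative, increases on $(0,u)$ and decreases on $(u,\infty)$. For $u\ge1$ this gives $\gamma(u,v_j)\le\int_{J_j}\gamma\,d\mu$. Summing over $j$ proves the first claim.

For the second, let $J_i$ be the cell containing $u$, with $i=1$ if $u>1$. Then $\int_{J_l}\gamma\,d\mu$ is at most $\gamma(u,v_l)$ when $l<i$, and at most $\gamma(u,v_{l-1})$ when $l>i$. These bounds use distinct zeros, so omitting one zero loses at most one further cell. Thus
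$$-\log|B_j(u)|\ge U(u)-2\sup_l\int_{J_l}\gamma\,d\mu .$$
By Jensen's inequality,
$$\int_{J_l}\gamma\,d\mu\le4\log\Big(1+\int(e^{\gamma/4}-1)\,d\mu\Big).$$
The last integral is $O(A)$, uniformly in $u$. Indeed, the range $v\le\frac12$ contributes at most a constant times
$$A\int_0^\infty\Big(\Big|\frac{1+y}{1-y}\Big|^{1/4}-1\Big)\frac{dy}y=O(A).$$
The range $v>\frac12$ contributes at most a constant times $A\int_{1/2}^1|u-v|^{-1/4}(1-v)^{-1/2}dv$, which is $O(A)$ by Hölder's inequality. This proves (14).

**Step 3: the extremal function.** Put $a'=a+A^{-3/4}$ and $G(u)=e^{-a'u}B(u)$. Then
$$\frac{G'(u)}{G(u)}=-a'+\sum_j\frac{2v_j}{u^2-v_j^2}.\tag{15}$$
The right side has a unique zero $u_0$ in $(v_1,\infty)$, and $A_1/a'\le u_0^2\le1+A_1/a'$. In particular, $u_0=O(\sqrt A)$ and $a'u_0\to\infty$. Define
$$Q(u)=\frac{u+u_0}{u-u_0},\qquad F(u)=-\int_u^{u+\infty}G'(v)Q(v)\,dv .$$
The pole of $Q$ is cancelled by the zero of $G'$. By Cauchy's estimate, $G'$ decays exponentially in $\operatorname{Re}v$. So $F$ is holomorphic on $\mathbb H$.

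The numbers $c_j=2v_j/(u_0^2-v_j^2)$ are positive and sum to $a'$. Substituting this sum for $a'$ in (15) gives
$$-F'(u)=e^{-a'u}(u+u_0)^2\sum_j c_j\frac{B_j(u)}{(u+v_j)^2}.$$
For $u\ge1$ we have $B_j(u)/(u+v_j)^2=B(u)/(u^2-v_j^2)\ge B(u)/u^2$. So (14) yields
$$|F'(u)|\le(cA)^8\,a'(1+u_0/u)^2e^{-a'u-U(u)}\qquad(u>0),\tag{16}$$
$$-F'(u)\ge a'(1+u_0/u)^2e^{-a'u-U(u)}\qquad(u\ge1).\tag{17}$$

**Step 4: the size of $F$ on $\mathbb H$.** For $\operatorname{Im}u>0$, integrate by parts and rotate the ray of integration. The rotation is allowed because $GQ'=O(|v|^{-2})$. We obtain
$$F(u)=G(u)Q(u)+\int_u^{u+i\infty}G(v)Q'(v)\,dv.\tag{18}$$
Hence $|e^{a'u}F(u)|\le|Q(u)|+\pi u_0/|u-u_0|$. By symmetry, and since $F$ is holomorphic at $u_0$, the function $e^{a'u}F(u)$ is bounded on $\mathbb H$.

Formula (18) extends continuously to $u=iy$ with $y>0$, where $|GQ|=1$. By (15),
$$\frac d{dy}G(iy)=-i\omega(y)G(iy),\qquad \omega(y)=a'+\sum_j\frac{2v_j}{y^2+v_j^2}.$$
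The function $\omega$ is monotone and at least $a'$. Integration by parts therefore gives $|\int_{y_1}^{y_2}G(iy)\,dy|\le3/a'$ for all $0<y_1<y_2$. A second integration by parts bounds the integral in (18) by
$$\frac3{a'}\int_0^\infty|Q''(iy)|\,dy=\frac{12}{a'u_0}=:\varepsilon_A\to0 .$$
The Phragmén–Lindelöf principle for bounded functions, with exceptional boundary points $0$ and $\infty$, now gives
$$|F(u)|\le(1+\varepsilon_A)e^{-a'\operatorname{Re}u}\qquad(u\in\mathbb H).\tag{19}$$

**Step 5: conclusion.** Put $\tilde u=A^{-2}+(1-A^{-2})u$ and $D(u)=F(\tilde u)/(1+\varepsilon_A)$. For large $A$ we have $a'(1-A^{-2})\ge a+\frac12A^{-3/4}$. So (19) gives (i).

Since $a'\le2A$ and $u_0/\tilde u=O(A^{5/2})$, (16) gives
$$|D'(u)|\le A^{15}e^{-a'\tilde u-U(\tilde u)}\qquad(u\ge0).$$
On $[0,1]$ we have $u\le\tilde u\le1$, so (13) gives (iii). For all $u\ge0$,
$$e^{au}|D'(u)|\le A^{15}\exp\Big(-\frac{A^{-3/4}u}2-\frac A{2\max(u,1)}\Big).$$
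The arithmetic–geometric mean inequality now gives (ii).

For (iv), use $F(1)=\int_1^\infty(-F')$ and (17). By (12), $au+U(u)$ equals $E(a,A)$ at $u_*=(z_0+z_0^{-1})/2=O(\sqrt A)$. Since $U$ decreases, $au+U(u)\le E+1$ on $[u_*,u_*+1/a]$. On that interval $(a'-a)u=o(1)$. Hence $F(1)\ge e^{-E-1-o(1)}$, which proves the first bound.

Now fix $a$, and put $k'=\sqrt{aA}$ and $u=y\sqrt{A/a}$ with $\frac12\le y\le2$. Then $u_0\sim\sqrt{A/a}$. By (12), $a'u+U(u)=k'(y+1/y)+o(1)$ uniformly in $y$. Laplace's method gives
$$F(1)\ge(1+o(1))\,k'\int_{1/2}^2(1+1/y)^2e^{-k'(y+1/y)}dy=(4+o(1))\sqrt{\pi k'}\,e^{-2k'}.\qquad∎$$

## 7. Lower bounds

We use Le Cam's two-point inequality. Suppose two laws in $\mathcal P$ have values of $q(x_0)$ that differ by $2\Delta$, and their samples are at total variation distance $\mathrm{TV}$. Then $r_n^*\ge\Delta(1-\mathrm{TV})$. Also $\mathrm{TV}^2\le n\chi^2/2$, where $\chi^2$ is the chi-squared divergence for one observation.

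An observation is a function of $C$ and $(X,Y^*)$, where $Y^*=Y$ if $Y\le\tau$ and $Y^*=\infty$ otherwise. So it suffices to bound $\chi^2$ for $(X,Y^*)$, whatever the censoring law.

Fix $0<\eta<\min(M,\frac12)$. Let $h\to0$ with $\ell=\log(nh^d)\asymp\log n$. Put $\psi(x)=(1-\|x-x_0\|/h)_+$. This function is $s$-Hölder with constant $h^{-s}$. In both pairs below, the survival functions are linear on $[0,t_0]$.

**First pair.** For $t\ge t_0$ let
$$S_\pm(t|x)=\tfrac12+\eta(t/t_0)^{-\alpha}\pm ce^{-\ell/2}\psi(x).$$
Then $n\chi^2=O(c^2)$. Taking $c$ small gives
$$r_n^*\gtrsim e^{-\ell/2}\qquad\text{whenever } e^{-\ell/2}\le h^s.\tag{20}$$

**Second pair.** Let $a=a_\tau$ and $\pi A=\ell+31\log\log n$, and suppose $a\le A$. Take $D$ from Lemma 3. For $t=t_0(\tau/t_0)^u$ with $u\ge0$, let
$$S_\pm(t|x)=\tfrac12+\eta e^{-au}\pm\lambda\psi(x)\big(D(u)-D(0)\big).$$
Here $\lambda\in[0,M-\eta]$ is chosen so that
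$$\Delta:=\lambda|D(0)|=\min\{(M-\eta)|D(0)|,\ Hh^s\}.$$

Both laws lie in $\mathcal P$ for large $n$:

- By (ii), their densities in $u$ are at least $\frac12\eta ae^{-au}$.
- Their cure rates $\frac12\mp\lambda\psi(x)D(0)$ exceed $q_0$ and satisfy the Hölder condition.
- By (i), their tails $\eta e^{-au}\pm\lambda\psi(x)D(u)$ are bounded by $Me^{-a\operatorname{Re}u}$ on $\mathbb H$.

By (ii), these tails are also asymptotic to $\eta(t/t_0)^{-\alpha}$.

The two laws agree before $t_0$. By (iii),
$$\chi^2\lesssim h^d\Big(\int_0^1D'(u)^2e^{au}du+\big(D(1)-D(0)\big)^2\Big)\lesssim h^dA^{30}e^{-\pi A}=o(1/n).$$
Property (iii) also gives $D(0)=D(1)+o(e^{-\ell/2})$. Thus $\mathrm{TV}\to0$, and
$$r_n^*\ge(1-o(1))\min\big\{(M-\eta)\,|D(1)+o(e^{-\ell/2})|,\ Hh^s\big\}.\tag{21}$$

**End of the proof of Theorem 2.** Take $h^s=k_ne^{-2k_n}$. Then $h^s/\rho_n\to\infty$ and $e^{-\ell/2}=o(\rho_n)$. By Lemma 3(iv) and (8), $D(1)\ge(1+o(1))\rho_n/M$. So (21) gives $\liminf r_n^*/\rho_n\ge1-\eta/M$. Now let $\eta\downarrow0$.

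An interval with uniform coverage $1-p$ contains both cure rates with probability at least $1-2p-\mathrm{TV}$ under either law. This gives the bound on its length. ∎

**End of the proof of Theorem 3.** Take $h^s=e^{-L}$ with $L=L_n(a_\tau)$. Since $L\le\ell/2$, (20) applies. If $L=\ell/2$, this is the required bound, and it also completes (c).

Otherwise $L=E(a_\tau,\ell/\pi)<\ell/2$. By (1), $a_\tau<b_*\ell<\ell/\pi\le A$, so the second pair is available. Lemma 3(iv) and the Lipschitz property of $E$ give
$$D(1)\ge\tfrac13(\log n)^{-16}e^{-L}.$$
Use (20) if $D(1)\le e^{-\ell/2}$, and (21) otherwise. In both cases $r_n^*\gtrsim(\log n)^{-16}e^{-L}$. Together with (9), this proves (a).

Part (b) follows from (a) and (1), with $a=b\log n$ and $A=\pi^{-1}\log n$. ∎

## 8. Proof of Theorem 4

**(a)** We use Lepski's method [17]. Let $\mathcal G$ be the set of multiples of $1/\log n$ in $[(\log n)^{-1/2},\log n]$. For $a\in\mathcal G$, let $\hat q_a$ be the estimator in (9), tuned as if $a_\tau$ were $a$.

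The class $\mathcal S$ grows as $\alpha$ decreases. The proof of (9) needed no lower bound on $a$ other than $aA\to\infty$. So (9) holds with $L=L_n(a)$, uniformly over grid points $a\le a_\tau$. By Markov's inequality and a union bound, with probability tending to one, $q(x_0)$ lies in all the closed intervals
$$\hat q_a\pm\exp\{-L_n(a)+(\log\log n)^2\},\qquad a\in\mathcal G,\ a\le a_\tau .$$

Intersect the intervals for all $a\in\mathcal G$ in increasing order, and return the midpoint of the last nonempty intersection. On the event above, the error is at most the length of the interval at $\bar a$, the largest grid point not exceeding $a_\tau$.

Homogeneity and monotonicity of $E$ give $L_n(ca)\ge cL_n(a)$ for $c\le1$. Also $L_n$ is constant on $[b_*\log n,\infty)$. Hence $L_n(\bar a)\ge L_n(a_\tau)-O(1)$, and the claim follows.

**(b)** The lower bound follows from Theorem 3, since the loss includes $t=\infty$. For the upper bound keep $a,A,\hat q,R,\xi$ from the proof of (9), and work on the good event. On $[0,\tau^-]$ use $\hat S$, whose uniform error has mean $O(\sigma)$.

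For $u_1>1$ put $z_1=u_1+\sqrt{u_1^2-1}$ and define
$$I_1(f)=\frac1{2\pi i}\int_\Gamma f(u(z))\,e^{\Phi(z)-\Phi(z_1)}\frac{2z_1\,dz}{z_1^2-z^2},\qquad \check S(t(u_1))=\hat q+I_1(\hat S\circ t-\hat q).$$
Set $\check S(\infty)=\hat q$ and truncate to $[0,1]$. Before truncation, the error at $t(u_1)$ is
$$(\hat q-q)(1-I_1(1))+\xi(1)I_1(1)+\big(I_1(R)-R(u_1)\big)+I_1\big(\xi-\xi(1)\big).\tag{22}$$

The contour argument of Lemma 1(b), now with a residue at $z_1$, gives
$$|I_1(R)-R(u_1)|\le Me^{-\Phi(z_1)}\le Me^{-E}.$$

To bound $I_1(1)$, choose $x\in\{z_0,z_0+2/A\}$ with $|x-z_1|\ge1/A$, and shift the contour to $\operatorname{Re}z=x$. On this line $\operatorname{Re}\Phi\le\Phi(x)\le E+1$. The imaginary rays contribute at most one, and so does the possible residue. By the Cauchy–Schwarz inequality on the line,
$$|I_1(1)|\le2+e\sqrt{z_1/|z_1-x|}\le2+e\sqrt{1+Ax}=O(\log n).$$

Finally, on $\Gamma$ we have $|2z_1/(z_1^2-z^2)|\le\pi/|\varphi|$. Hence
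$$\sup_{u_1>1}|I_1(\xi-\xi(1))|\le e^{\pi A/2-E}\int_{-\pi/2}^{\pi/2}|\xi(\cos\varphi)-\xi(1)|\,e^{(a/2)\cos\varphi}\frac{d\varphi}{|\varphi|}.$$
We have $R(u)-R(1)\lesssim(1+a)(1-u)e^{-au}$ on $[0,1]$. For $u\ge\frac12$ this is Cauchy's estimate with radius $1/(3+a)$, and for $u<\frac12$ it is immediate. By Lemma 2, the last integral therefore has mean $O(\sigma\sqrt{1+a})$.

So the supremum over $u_1$ of each term of (22) has mean at most $(\log n)^{O(1)}e^{-L_n(a_\tau)}$.

**(c)** Compose the given estimator with $u\mapsto t_0(\tau/t_0)^u$, and apply $\mathcal T_{a,A}$ with $a=a_\tau$ and $\pi A=2\beta\log n$. By Lemma 1(a) and (b), the error is at most
$$\delta\big(M+O_P(e^{\pi A/2}n^{-\beta})\big)=O_P(\delta).$$
Now use (1) and (5), with $\sqrt{aA}=\sqrt{2\beta}\,k_n$. ∎

## 9. Scope

Like every assumption that identifies $q$ under insufficient follow-up, analyticity beyond $\tau$ cannot be checked from the data. The results are asymptotic, and we make no finite-sample performance claim. The estimator of Theorem 1 is designed for generality rather than speed. The minimax results take $t_0$ as known and the censoring as independent of the covariates, and we do not claim that Theorem 4(c) is sharp. They are worst-case results: at particular laws, such as an exact Pareto tail, the estimators of [2, 3] converge faster.

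## References

1. R. A. Maller and S. Zhou. Estimating the proportion of immunes in a censored sample. *Biometrika* 79 (1992), 731–739.
2. M. Escobar-Bach and I. Van Keilegom. Non-parametric cure rate estimation under insufficient follow-up using extremes. *J. R. Stat. Soc. B* 81 (2019). arXiv:1804.01528.
3. M. Escobar-Bach and I. Van Keilegom. Nonparametric estimation of conditional cure models for heavy-tailed distributions and under insufficient follow-up. arXiv:1909.08436.
4. M. Escobar-Bach, R. Maller, I. Van Keilegom and M. Zhao. Estimation of the cure rate for distributions in the Gumbel maximum domain of attraction under insufficient follow-up. *Biometrika* 109 (2022), 243–256.
5. J. Beirlant, M. Bladt and I. Van Keilegom. Non-parametric cure models through extreme-value tail estimation. arXiv:2504.00243.
6. R. Maller, S. Resnick, S. Shemehsavar and M. Zhao. Mixture cure model methodology in survival analysis: some recent results for the one-sample case. *Statist. Surveys* 18 (2024), 82–138.
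7. C.-S. Li, J. M. G. Taylor and J. P. Sy. Identifiability of cure models. *Statist. Probab. Lett.* 54 (2001).
8. L. Aizenberg. *Carleman's Formulas in Complex Analysis.* Kluwer, 1993.
9. L. Demanet and A. Townsend. Stable extrapolation of analytic functions. arXiv:1605.09601.
10. L. N. Trefethen. Quantifying the ill-conditioning of analytic continuation. *BIT* 60 (2020).
11. H. J. Brown and Y. Grabovsky. On feasibility of extrapolation of completely monotone functions. arXiv:2401.15178.
12. D. L. Donoho and R. C. Liu. Geometrizing rates of convergence, II and III. *Ann. Statist.* 19 (1991).
13. Y. Wu and P. Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. *Ann. Statist.* 47 (2019).
14. Y. Polyanskiy and Y. Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.
15. D. Gaier. *Lectures on Complex Approximation.* Birkhäuser, 1987.
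16. T. R. Fleming and D. P. Harrington. *Counting Processes and Survival Analysis.* Wiley, 1991.
17. O. V. Lepski. On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* 35 (1990).
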